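\documentclass[3p,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfzero}{\boldsymbol{0}}
\newcommand{\bfrho}{\boldsymbol{\rho}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\rmT}{\mathrm{T}}
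\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{frontmatter}
\title{Forcing an infinite-dimensional ancilla with a qutrit channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum channel is factorizable if it can be implemented by a unitary interaction with an ancilla in a tracial state.
Musat and R{\o}rdam showed that in every dimension from eleven onward, some factorizable channel has no finite-dimensional ancilla.
In dimension two, a four-level ancilla is always enough.
In this paper, we show that the transition occurs in dimension three.
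We give an explicit qutrit channel with a rational Choi matrix that is a limit of channels with finite-dimensional ancillas,
but whose own ancillas are all of type $\mathrm{II}_1$.
The proof shows that four linear relations among the entries of a $3\times3$ unitary force its ancilla to carry entire orbits of a prescribed linear map.
The same method shows that, in any dimension at least three, an $L$-level maximally mixed ancilla can always replace a $K$-level one if and only if $K$ divides $L$,
and that the factorizable channels do not form a semialgebraic set.
In dimension five, it yields a channel with no hyperfinite ancilla.
\end{abstract}

\begin{keyword}
factorizable channel \sep noisy operation \sep Naimark complement \sep spatial complement
\MSC[2020] 81P47 \sep 46L10 \sep 42C15
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\calA$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
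Any unitary $M\times M$ matrix $\bfU$ with entries in $\calA$ defines a unital quantum channel
\begin{equation}
\label{eq.channel}
\Phi:\bbC^{M\times M}\rightarrow\bbC^{M\times M},
\quad
\Phi(\bfA):=(\mathrm{id}\otimes\tau)\bigl(\bfU(\bfA\otimes1)\bfU^*\bigr).
\end{equation}
Such a channel is called \textit{factorizable}~\cite{Anantharaman06,HaagerupM11}.
We call $\bfU$ a \textit{factorization} of $\Phi$, and $\calA$ an \textit{ancilla} of it.
Let $\calF(M)$ be the compact convex set of factorizable channels on $\bbC^{M\times M}$,
let $\calF_\fin(M)$ be the convex set of those that have a finite-dimensional ancilla,
and let $\calF_K(M)$ be the set of those that have $\bbC^{K\times K}$ as an ancilla.
The members of $\calF_K(M)$ are the \textit{noisy operations}~\cite{HorodeckiHO03} that can be performed with a maximally mixed environment of $K$ levels.

Haagerup and Musat~\cite{HaagerupM15} showed that Connes' embedding problem amounts to asking whether $\calF_\fin(M)$ is dense in $\calF(M)$ for every $M$.
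A more basic question is whether $\calF_\fin(M)$ is closed:
if a channel can be approximated arbitrarily well using finite environments, can it be implemented exactly using one?
For $M=2$ it can.
Every unital qubit channel is a mixture of unitary conjugations~\cite{LandauS93},
and lies in both $\calF_4(2)$~\cite{MullerHermesP19} and $\calF_3(2)$~\cite{BalaPR26}.
For $M\geq11$, Musat and R{\o}rdam~\cite{MusatR20} proved that $\calF_\fin(M)$ is not closed,
and gave channels that require an ancilla of type $\mathrm{II}_1$.
Following~\cite{DykemaPP19}, they encode five projections with a scalar sum~\cite{KruglyakRS02},
in their case into a Schur multiplier.
(We recall a later reduction to $M\geq8$ by way of products of four symmetries, but cannot supply a reference for it.)
To our knowledge, the least dimension in which an infinite ancilla is needed has remained open.
In this paper, we show that it is $M=3$.
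No Schur multiplier can witness this,
since in dimension three every channel of that form is a mixture of unitary conjugations; see~\cite{DykemaJ11}.

Our example is simple to state.
Let $\set{\bfE_{ij}}$ be the matrix units of $\bbC^{3\times3}$,
and let $\bfS_0:=\bfE_{11}-\bfE_{22}$ and $\bfS_{ij}:=\bfE_{ij}+\bfE_{ji}$.
For $\varphi\in(0,\pi)$ let $\bfO_\varphi:=\cos\varphi\,(\bfE_{11}+\bfE_{22})+\sin\varphi\,(\bfE_{21}-\bfE_{12})$ and
\begin{equation}
\label{eq.example}
\Phi_\varphi(\bfA)
:=\tfrac14\bfO_\varphi^{}\bfA\bfO_\varphi^*
+\tfrac18(\bfS_0\bfA\bfS_0+\bfS_{12}\bfA\bfS_{12})
+\tfrac12(\bfS_{13}\bfA\bfS_{13}+\bfS_{23}\bfA\bfS_{23}).
\end{equation}
We prove that $\Phi_\varphi$ is always factorizable,
and that it has a finite-dimensional ancilla if and only if $\varphi$ is a rational multiple of $\pi$.

Our argument resembles one of Fickus, Mayo and Watson~\cite{FickusMW21}, from whom we take a family of linear maps and their invariants.
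Building on~\cite{CasazzaFMWZ11}, they alternately take Naimark and spatial complements of a tight fusion frame of $N$ subspaces of dimension $R$ in a space of dimension $D$.
(These complements also appear as the reflection functors of~\cite{KruglyakRS02}.)
This moves $(D,R)$ by two involutions $\nu$ and $\sigma$,
and they classify the resulting orbits using a quadratic form $f_N$ that both preserve:
\begin{equation}
\label{eq.involutions}
\nu(D,R)=(NR-D,R),
\quad
\sigma(D,R)=(D,D-R),
\quad
f_N(D,R)=DNR-D^2-NR^2.
\end{equation}
Our orbits take place in the spectrum of a pair of operators in $\calA$.
Three linear relations force the upper-left corner of a $3\times3$ unitary to be the product of a spatial complement of its last column and a Naimark complement of its last row.
A fourth relation then forces the projective spectrum of these complements to be invariant under $\sigma\circ\nu$,
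or under any other invertible linear map we choose.
Here $N$ is merely a coefficient, and so need not be an integer.
This gives access to a case that never arises for fusion frames.
When $N\in(0,4)$ is rational but not an integer,
the nonzero real orbits lie on ellipses and yet are infinite.
A finite trace can be spread evenly over such orbits, but a finite-dimensional algebra cannot hold one.
The channel~\eqref{eq.example} results from choosing coordinates in which these ellipses are circles.

Section~2 collects the background we need.
In Section~3, we describe every factorization that satisfies our four relations,
and determine what its orbits imply about its ancilla;
see Theorems~\ref{thm.structure} and~\ref{thm.elliptic}.
In Section~4, we construct such channels from invariant measures.
This shows that $\calF_\fin(M)$ is not closed for any $M\geq3$,
and that for such $M$ we have $\calF_K(M)\subseteq\calF_L(M)$ if and only if $K$ divides $L$;
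see Corollaries~\ref{cor.nonclosure} and~\ref{cor.divisibility}.
In Section~5, we vary $N$ to show that $\calF(M)$ is not semialgebraic for any $M\geq3$,
and take a second round of complements to force a non-hyperfinite ancilla for any $M\geq5$;
see Theorems~\ref{thm.semialgebraic} and~\ref{thm.free}.

\section{Preliminaries}

Let $L^2(\calA)$ be the completion of $\calA$ under the inner product $\ip{A}{B}:=\tau(A^*B)$, with norm $\norm{\cdot}_2$.
By~\eqref{eq.channel}, the $(i,k)$th entry of $\Phi(\bfE_{jl})$ is
\begin{equation}
\label{eq.Gram}
\tau(U_{ij}^{}U_{kl}^*)=\ip{U_{kl}}{U_{ij}}.
\end{equation}
That is, the \textit{Choi matrix} of $\Phi$ is, up to indexing, the Gram matrix of the entries of $\bfU$.
This has two consequences.
First, multiplying every entry of $\bfU$ on the left by a common unitary does not change $\Phi$;
we call the two factorizations \textit{equivalent}.
Second, for any scalars $\set{c_{ij}}$, the quantity $\norm{\sum_{i,j}c_{ij}U_{ij}}_2^2$ is a linear function of $\Phi$.
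Since $\tau$ is faithful, \textit{a linear relation among the entries of one factorization of $\Phi$ holds for every factorization of $\Phi$}.

We use a few standard facts about finite von Neumann algebras~\cite{Takesaki79}.
Every member of $\calA$ is a unitary times a positive element.
A square matrix $\bfU$ over $\calA$ is unitary as soon as $\bfU\bfU^*=\bfI$.
If $\calA$ is not of type $\mathrm{II}_1$ then it has a nonzero central summand of type $\mathrm{I}_L$ for some finite $L$,
and such a summand does not contain $L+1$ mutually orthogonal, equivalent, nonzero projections.

Let $\bbP$ be the complex projective line, whose points are the spans $[\bfz]$ of nonzero vectors $\bfz\in\bbC^2$.
Let $\bbP_\bbR\subseteq\bbP$ be the circle of points that are spanned by a real vector, that is, satisfy $[\bfz]=[\overline{\bfz}]$.
Any invertible $\bfT\in\bbC^{2\times2}$ acts on $\bbP$, and fixes at most two points unless it is scalar.
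By continuity, the points that it does not fix can be partitioned into countably many Borel sets $\calS$ with $\calS\cap\bfT\calS=\emptyset$.
Our main example is the matrix of $\sigma\circ\nu$, which for any real $N>0$ is
\begin{equation}
\label{eq.TN}
\bfT_N:=\begin{bmatrix}-1&N\\-1&N-1\end{bmatrix},
\quad\text{with}\quad
\det\bfT_N=1,
\quad
\Tr\bfT_N=N-2,
\quad
\det\begin{bmatrix}\bfz&\bfT_N\bfz\end{bmatrix}=f_N(\bfz).
\end{equation}
Its fixed points in $\bbP$ are thus the zeros of $f_N$.

We now define complements over $\calA$.
For a column $\bfx\in\calA^2$ with entries $X_1,X_2$,
let $\bfx^\rmT$ be the row with the same entries, and let $\overline{\bfx}:=(\bfx^\rmT)^*$ be the column of their adjoints.
We call $\bfx$ a \textit{tight pair} if
\begin{equation*}
\bfx^*\bfx=X_1^*X_1^{}+X_2^*X_2^{}=1,
\qquad
\bfx^\rmT\overline{\bfx}=X_1^{}X_1^*+X_2^{}X_2^*=1.
\end{equation*}
That is, the column $\bfx$ is an isometry, while the row $\bfx^\rmT$ behaves like the synthesis operator of a tight frame.
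A tight pair is \textit{normal} if its entries generate a commutative $*$-algebra.
Every tight pair becomes normal upon multiplying it on the left by a suitable unitary.
Indeed, we can arrange in this way that $X_1\geq0$.
Then $X_2^*X_2^{}=1-X_1^2=X_2^{}X_2^*$,
so $X_2$ is normal and commutes with $X_1^2$, and hence with $X_1$.

For a normal tight pair $\bfx$, let $\bfy=\bfx^\perp$ be the normal tight pair with entries $-X_2^*,X_1^*$.
Since $(\bfx^\perp)^\perp=-\bfx$, every normal tight pair has this form.
By commutativity,
\begin{equation}
\label{eq.complements}
\bfx\bfx^*+\bfy\bfy^*=\bfI,
\quad
\bfy^*\bfx=0,
\qquad
\overline{\bfx}\bfx^\rmT+\overline{\bfy}\bfy^\rmT=\bfI,
\quad
\bfx^\rmT\overline{\bfy}=0.
\end{equation}
The first two identities say that the columns $\bfx$ and $\bfy$ are \textit{spatial complements}, having orthogonally complementary ranges.
The last two say that the rows $\bfx^\rmT$ and $\bfy^\rmT$ are \textit{Naimark complements}, having complementary Gram matrices.
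Multiplying any $\bfB\in\calA^{2\times2}$ on the left by the first identity and on the right by the third shows that
\begin{equation}
\label{eq.sandwich}
\bfy^*\bfB=\bfzero\text{ and }\bfB\overline{\bfy}=\bfzero
\quad\Longleftrightarrow\quad
\bfB=\bfx V\bfx^\rmT\text{ for some }V\in\calA,
\end{equation}
namely $V=\bfx^*\bfB\overline{\bfx}$.
In this case $\bfB\bfB^*=\bfx VV^*\bfx^*$, which equals $\bfx\bfx^*$ if and only if $V$ is unitary.
The same statements hold with $\bfx$ and $\bfy$ interchanged.

The entries of a normal tight pair $\bfx$ have a joint spectral measure on the unit sphere of $\bbC^2$.
Its image under $\bfz\mapsto[\bfz]$ is a measure $E$ on $\bbP$ whose values are projections in $\calA$.
We call $E$ the \textit{spectral measure} of $\bfx$, and call the probability measure $\mu:=\tau\circ E$ its \textit{distribution}.

\section{Naimark-spatial orbits in an ancilla}

We begin with an example.
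For any unitaries $V,W\in\calA$, the matrix
\begin{equation*}
\bfU=\frac12\begin{bmatrix}
V&VW&-\sqrt2W^*\\
WV&WVW&\sqrt2\\
-\sqrt2W^*&\sqrt2&0
\end{bmatrix}
\end{equation*}
is unitary.
The commutation relation $VW=qWV$ of a rotation algebra~\cite{Rieffel81} is here the linear relation $U_{12}=qU_{21}$.
As is well known, taking determinants shows that it has no solution in unitary matrices unless $q$ is a root of unity.
This alone says nothing about the ancillas of the resulting channel,
since its other factorizations need not be built from two unitaries in this way.
What they do inherit are the linear relations among the entries of $\bfU$, and so we study those.

\begin{definition}
\label{def.type}
For any invertible $\bfT=[t_{ij}]\in\bbC^{2\times2}$ and any $\bfB\in\calA^{2\times2}$, let
\begin{equation*}
\ell_\bfT(\bfB):=t_{21}B_{11}+t_{22}B_{12}-t_{11}B_{21}-t_{12}B_{22}.
\end{equation*}
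For $M\geq3$, a unitary $\bfU\in\calA^{M\times M}$ with upper-left $2\times2$ corner $\bfB$ is \textit{$\bfT$-bordered} if
$U_{ij}=U_{ji}=0$ whenever $i\leq3<j$, and
\begin{equation}
\label{eq.relations}
U_{33}=0,
\qquad
U_{13}=U_{31},
\qquad
U_{23}=U_{32},
\qquad
\ell_\bfT(\bfB)=0.
\end{equation}
A channel in $\calF(M)$ is \textit{$\bfT$-bordered} if one, and hence every, factorization of it is.
\end{definition}

The functional $\ell_\bfT$ is chosen so that $\ell_\bfT(\bfw\bfz^\rmT)=\det\begin{bmatrix}\bfw&\bfT\bfz\end{bmatrix}$ for all $\bfw,\bfz\in\bbC^2$.
For nonzero vectors, this vanishes exactly when $[\bfw]=\bfT[\bfz]$.
The operator version of this fact is a tracial form of the Fuglede--Putnam theorem~\cite{Putnam51}:

\begin{theorem}
\label{thm.covariance}
Let $\bfx$ be a normal tight pair with spectral measure $E$, let $V\in\calA$ be unitary, and let $\bfT\in\bbC^{2\times2}$ be invertible.
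Then $\ell_\bfT(\bfx V\bfx^\rmT)=0$ if and only if
\begin{equation}
\label{eq.covariance}
VE(\calS)V^*=E(\bfT\calS)\quad\text{for every Borel set }\calS\subseteq\bbP.
\end{equation}
\end{theorem}

\begin{proof}
Left multiplication by $X_1,X_2$ and right multiplication by $X_1,X_2$ are four commuting normal operators on $L^2(\calA)$.
Let $\omega$ be their joint scalar spectral measure at the unit vector $V$.
It is a probability measure on pairs $(\bfw,\bfz)$ of unit vectors in $\bbC^2$,
where $\bfw$ corresponds to the left multiplications.
The entries $B_{ij}=X_iVX_j$ of $\bfB=\bfx V\bfx^\rmT$ satisfy
\begin{equation}
\label{eq.moments}
\ip{B_{kl}}{B_{ij}}=\int\overline{w_kz_l}\,w_iz_j\,d\omega,
\quad\text{and so}\quad
\norm{\ell_\bfT(\bfB)}_2^2=\int\abs{\ell_\bfT(\bfw\bfz^\rmT)}^2\,d\omega.
\end{equation}
Thus $\ell_\bfT(\bfB)=0$ if and only if $[\bfw]=\bfT[\bfz]$ holds $\omega$-almost everywhere.
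Moreover, for any Borel sets $\calS',\calS\subseteq\bbP$,
\begin{equation}
\label{eq.rectangles}
\omega\set{(\bfw,\bfz):[\bfw]\in\calS',\,[\bfz]\in\calS}=\norm{E(\calS')VE(\calS)}_2^2.
\end{equation}
If $[\bfw]=\bfT[\bfz]$ almost everywhere then~\eqref{eq.rectangles} gives
$(1-E(\bfT\calS))VE(\calS)=0$ and $E(\bfT\calS)V(1-E(\calS))=0$.
Subtracting these gives $VE(\calS)=E(\bfT\calS)V$, which is~\eqref{eq.covariance}.
Conversely, \eqref{eq.covariance} makes~\eqref{eq.rectangles} vanish whenever $\calS'\cap\bfT\calS=\emptyset$,
and countably many such rectangles cover the open set on which $[\bfw]\neq\bfT[\bfz]$.
\end{proof}

Combining this with the two complements describes all solutions of~\eqref{eq.relations}:

\begin{theorem}
\label{thm.structure}
Any $\bfT$-bordered unitary is equivalent to one whose upper-left $3\times3$ block is
\begin{equation}
\label{eq.standard form}
\begin{bmatrix}\bfx V\bfx^\rmT&\bfy\\\bfy^\rmT&0\end{bmatrix},
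\end{equation}
where $\bfx$ is a normal tight pair, $\bfy=\bfx^\perp$, and $V$ is a unitary that satisfies~\eqref{eq.covariance}.
Conversely, any such matrix is a $\bfT$-bordered unitary.\smallskip

In this case, the distribution $\mu$ of $\bfx$ is $\bfT$-invariant, and
\begin{equation}
\label{eq.rho}
\bfrho(\Phi):=\int_\bbP\frac{\bfz\bfz^*}{\norm{\bfz}^2}\,d\mu([\bfz])
\end{equation}
is a linear function of the channel $\Phi$ that does not depend on $\bfT$.
Moreover, whether $\mu(\bbP_\bbR)=1$ depends only on $\Phi$, and not on its factorization.
\end{theorem}

\begin{proof}
By Definition~\ref{def.type}, the block in question is a unitary of the form
$\bigl[\begin{smallmatrix}\bfB&\bfy\\\bfy^\rmT&0\end{smallmatrix}\bigr]$.
Its last column and last row show that $\bfy$ is a tight pair.
Passing to an equivalent factorization, we may assume that $\bfy$ is normal, and write $\bfy=\bfx^\perp$.
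The last column is orthogonal to the other two, as is the last row, so $\bfy^*\bfB=\bfzero$ and $\bfB\overline{\bfy}=\bfzero$.
By~\eqref{eq.sandwich}, $\bfB=\bfx V\bfx^\rmT$.
Here $V$ is unitary since $\bfB\bfB^*=\bfI-\bfy\bfy^*=\bfx\bfx^*$,
and it satisfies~\eqref{eq.covariance} by Theorem~\ref{thm.covariance}.
Conversely, \eqref{eq.complements} shows that~\eqref{eq.standard form} times its adjoint is $\bfI$,
and Theorem~\ref{thm.covariance} gives the last relation of~\eqref{eq.relations}.

Applying $\tau$ to~\eqref{eq.covariance} shows that $\mu$ is invariant.
The $(i,j)$th entry of~\eqref{eq.rho} is $\tau(X_i^{}X_j^*)$, where $X_1=U_{23}^*$ and $X_2=-U_{13}^*$.
Up to sign, this is one of the inner products~\eqref{eq.Gram}.
For the final claim, write $\ell_\bfT(\bfB)=\sum_{i,j=1}^2c_{ij}B_{ij}$.
By~\eqref{eq.moments},
\begin{equation*}
\int\abs{\ell_\bfT(\bfw\overline{\bfz}^\rmT)}^2\,d\omega
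=\sum_{i,j,k,l=1}^2c_{ij}\overline{c_{kl}}\int w_i\overline{z_j}\,\overline{w_k}z_l\,d\omega
=\sum_{i,j,k,l=1}^2c_{ij}\overline{c_{kl}}\,\ip{U_{kj}}{U_{il}},
\end{equation*}
which is determined by $\Phi$.
It is zero if and only if $[\bfw]=\bfT[\overline{\bfz}]$ almost everywhere.
We already know that $[\bfw]=\bfT[\bfz]$ almost everywhere,
so this equates to having $[\bfz]\in\bbP_\bbR$ almost everywhere.
By~\eqref{eq.rectangles} with $\calS'=\bbP$, the law of $[\bfz]$ is $\mu$.
\end{proof}

We say that a $\bfT$-bordered channel has \textit{real support} if $\mu(\bbP_\bbR)=1$.
As in~\cite{FickusMW21}, what happens when $\bfT=\bfT_N$ now depends on whether the level curves of $f_N$ are bounded.

\subsection{Naimark-spatial orbits when $N\geq4$}

In this range, which is the one that produces infinite families of fusion frames,
the orbits drift toward the zeros of $f_N$.
A finite trace cannot follow them, and so nothing new arises:

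\begin{theorem}
\label{thm.fixed}
In the setting of Theorem~\ref{thm.structure}, suppose that $\bfT$ is not scalar and that $\mu$ is concentrated on its fixed points.
Then $U_{12}=U_{21}$, and if $M=3$ then $\Phi$ is a mixture of unitary conjugations.
This hypothesis always holds when $\bfT=\bfT_N$ with $N\geq4$.
\end{theorem}

\begin{proof}
Under this hypothesis $E(\bfT\calS)=E(\calS)$ for all $\calS$, and so $V$ commutes with $E$.
Theorem~\ref{thm.covariance}, applied to $\bfI$, then gives $U_{12}-U_{21}=\ell_\bfI(\bfB)=0$.
Now let $M=3$.
The projections $E(\set{p})$ at the fixed points $p$ sum to $1$ and commute with the entries of $\bfU$.
Thus $\Phi$ is a convex combination of channels for which $\mu$ is a point mass.
For such a channel, $\bfx=\bfz W$ for some unit vector $\bfz\in\bbC^2$ and some unitary $W$.
After multiplying~\eqref{eq.standard form} on the left by $W$, each of its entries is a scalar multiple of either $1$ or the unitary $W^2VW$.
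The spectral theorem for the latter expresses the channel as an average of unitary conjugations.

When $N\geq4$, \eqref{eq.TN} shows that $\bfT_N$ either has distinct positive eigenvalues or is similar to a Jordan block.
In either case, $\bfT_N^kp$ converges to a fixed point for every $p\in\bbP$.
The continuous function $[\bfz]\mapsto\abs{f_N(\bfz)}/\norm{\bfz}^2$ vanishes exactly at the fixed points,
and so tends to zero along every forward orbit.
By invariance and bounded convergence, its integral against $\mu$ is zero.
\end{proof}

\subsection{Naimark-spatial orbits when $0<N<4$}

We say that $\bfT$ is \textit{elliptic with angle} $\varphi\in(0,\pi)$ if it is real, $\det\bfT=1$ and $\Tr\bfT=2\cos\varphi$.
Examples include $\bfT_N$ with $N=2+2\cos\varphi$, as well as the rotation of the plane by $\varphi$.
By the Cayley--Hamilton theorem, the real traceless matrix $\bfJ:=(\bfT-\cos\varphi\,\bfI)/\sin\varphi$ satisfies $\bfJ^2=-\bfI$, and so
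\begin{equation}
\label{eq.flow}
e^{t\bfJ}=\cos t\,\bfI+\sin t\,\bfJ,
\qquad
\bfT=e^{\varphi\bfJ}.
\end{equation}
For $t\notin\pi\bbZ$, the fixed points of $e^{t\bfJ}$ in $\bbP$ are the two eigenlines of $\bfJ$, neither of which lies in $\bbP_\bbR$.
For any other point $p$, the map $t\mapsto e^{t\bfJ}p$ thus embeds $\bbR/\pi\bbZ$ in $\bbP$,
and $\bfT$ acts on its image by $t\mapsto t+\varphi$.
When $p\in\bbP_\bbR$, this image is $\bbP_\bbR$.
Every orbit other than the two fixed points therefore has the same cardinality,
namely the order of $\varphi$ in $\bbR/\pi\bbZ$.
We call this the \textit{period} of $\bfT$.

If the period is finite then $2\cos\varphi$ is an algebraic integer.
For rational $N\in(0,4)$, the period of $\bfT_N$ is thus infinite unless $N\in\set{1,2,3}$.
As we now show, an ancilla must be large enough to hold a full orbit.

\begin{theorem}
\label{thm.elliptic}
Let $\bfT$ be elliptic with period $K\leq\infty$, and let $\Phi\in\calF(M)$ be $\bfT$-bordered.
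\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item
If $K<\infty$, $\Phi$ has real support and $\Phi\in\calF_L(M)$, then $K$ divides $L$.
\item
If $K=\infty$ and $\Phi$ has real support, then every ancilla of $\Phi$ is of type $\mathrm{II}_1$.
\item
If $K=\infty$ and $\Phi\in\calF_\fin(M)$, then the factorizations of $\Phi$ satisfy $U_{12}=U_{21}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given any ancilla $\calA$ of $\Phi$, let $E$ and $V$ be as in Theorem~\ref{thm.structure}.
By~\eqref{eq.covariance}, the projections $E(\bfT^k\calS)=V^kE(\calS)V^{-k}$ are unitarily equivalent for any fixed $\calS$.
In (a) and (b) we moreover have $E(\bbP_\bbR)=1$, and we identify $\bbP_\bbR$ with $\bbR/\pi\bbZ$ as above.

For (a), take $\calA=\bbC^{L\times L}$ and $\calS=[0,\frac\pi K)$.
The sets $\set{\bfT^k\calS}_{k=0}^{K-1}$ partition $\bbP_\bbR$.
The $L\times L$ identity is thus a sum of $K$ projections of equal rank.

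For (b), suppose that $P\calA$ is of type $\mathrm{I}_L$ for some nonzero central projection $P$.
The points $0,\varphi,\dotsc,L\varphi$ of $\bbR/\pi\bbZ$ are distinct,
so $\calS,\bfT\calS,\dotsc,\bfT^L\calS$ are disjoint for every sufficiently short arc $\calS$.
Finitely many such arcs cover $\bbP_\bbR$, so one of them has $PE(\calS)\neq0$.
Then $\set{PE(\bfT^k\calS)}_{k=0}^L$ consists of $L+1$ mutually orthogonal, equivalent, nonzero projections in $P\calA$, a contradiction.

For (c), take $\calA$ to be finite-dimensional.
The support of $\mu$ is then a finite $\bfT$-invariant set, and so consists of fixed points.
Theorem~\ref{thm.fixed} now applies.
\end{proof}

\section{Factorizable channels from invariant measures}

In the previous section we extracted an invariant measure from a factorization.
We now go in the other direction, using the group measure space construction of Murray and von Neumann~\cite{Takesaki79}.
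Let $\mu$ be any $\bfT$-invariant Borel probability measure on $\bbP$.
The crossed product $\calA=L^\infty(\mu)\rtimes\bbZ$ contains $L^\infty(\mu)$ and a unitary $V$ with $VgV^*=g\circ\bfT^{-1}$ for all $g\in L^\infty(\mu)$.
Its trace satisfies $\tau(g)=\int g\,d\mu$ and $\tau(Vg)=0$.
Any Borel choice of a unit vector $\bfx(p)$ in each line $p\in\bbP$ is a normal tight pair,
whose spectral measure assigns to each set its characteristic function.
Thus~\eqref{eq.covariance} holds, and~\eqref{eq.standard form} yields a $\bfT$-bordered channel with distribution $\mu$.

When $\mu$ is uniform on an invariant set of $L$ points, we can instead take $\calA=\bbC^{L\times L}$.
Here $L^\infty(\mu)$ becomes the diagonal matrices, and $V$ is the permutation matrix of $\bfT$.
We still have $\tau(Vg)=0$, provided none of these $L$ points is fixed.
Applying these constructions to a rotation gives the channel from the introduction:

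\begin{theorem}
\label{thm.example}
For any $\varphi\in(0,\pi)$, the qutrit channel $\Phi_\varphi$ of~\eqref{eq.example} is factorizable.
If $\varphi\in\frac\pi L\bbZ$ for some integer $L\geq3$ then $\Phi_\varphi\in\calF_L(3)$.
If instead $\varphi\notin\pi\bbQ$ then every ancilla of $\Phi_\varphi$ is of type $\mathrm{II}_1$.
\end{theorem}

\begin{proof}
Let $\bfT$ be the rotation of the plane by $\varphi$.
Parametrize $\bbP_\bbR$ by $\bfx(t)=(\cos t,\sin t)^\rmT$ for $t\in[0,\pi)$,
and apply the first construction with $t$ uniformly distributed.
The corner $\bfx V\bfx^\rmT$ of~\eqref{eq.standard form} equals $V$ times the function $\pm\bfT\bfx(t)\bfx(t)^\rmT$,
whose sign depends on $t$.
Expanding this product shows that $\bfU=V\bfU_1(t)+\bfU_0(t)$, where
\begin{equation*}
\bfU_1(t)=\pm\tfrac12\bigl[\bfO_\varphi+\cos(2t+\varphi)\bfS_0+\sin(2t+\varphi)\bfS_{12}\bigr],
\qquad
\bfU_0(t)=-\sin t\,\bfS_{13}+\cos t\,\bfS_{23}.
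\end{equation*}
Since $\tau(Vg)=0$, the resulting channel maps $\bfA$ to the average over $t$ of
\begin{equation}
\label{eq.integrand}
\bfU_1(t)\bfA\bfU_1(t)^*+\bfU_0(t)\bfA\bfU_0(t)^*.
\end{equation}
This is a trigonometric polynomial in $2t$ of degree at most two, and its constant term is $\Phi_\varphi(\bfA)$.
Thus $\Phi_\varphi$ is factorizable, is $\bfT$-bordered and has real support.
When $\varphi\notin\pi\bbQ$, the claim follows from Theorem~\ref{thm.elliptic}(b).
When $\varphi\in\frac\pi L\bbZ$, we apply the second construction to the invariant set $\set{\frac{k\pi}L}_{k=0}^{L-1}$.
Since $L\geq3$, the average of~\eqref{eq.integrand} over this set is again its constant term.
\end{proof}

To pass to larger dimensions, let $\Phi$ be a channel with factorization $\bfU$.
We \textit{pad} it by letting it act on the upper-left diagonal block of a larger matrix,
keeping the lower-right diagonal block, and erasing the other two blocks.
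If $Z\in\bbC^{2\times2}$ is a traceless unitary,
then the padded channel is factorized over $\calA\otimes\bbC^{2\times2}$ by the direct sum of $\bfU$ and $(1\otimes Z)\bfI$.
Padding is continuous, and preserves the properties of being $\bfT$-bordered and of having real support.

\begin{corollary}
\label{cor.nonclosure}
For any $M\geq3$, the set $\calF_\fin(M)$ is not closed.
Its closure contains a channel with a rational Choi matrix, every ancilla of which is of type $\mathrm{II}_1$.
Moreover, members of this closure that have no finite-dimensional ancilla occur arbitrarily close to the identity channel.
\end{corollary}

\begin{proof}
Let $\cos\varphi=\frac35$ and $\sin\varphi=\frac45$, and let $\Phi$ be $\Phi_\varphi$ padded to dimension $M$.
Its Choi matrix is rational.
Since $\frac65$ is not an algebraic integer we have $\varphi\notin\pi\bbQ$,
and so every ancilla of $\Phi$ is of type $\mathrm{II}_1$ by Theorem~\ref{thm.elliptic}(b).
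Approximating $\varphi$ by rational multiples of $\pi$ in Theorem~\ref{thm.example} shows that $\Phi$ lies in the closure of $\calF_\fin(M)$.

For the last claim, let $\bfT$ be the rotation by $\varphi$.
Our second construction, applied to a single fixed point of $\bfT$, gives a $\bfT$-bordered unitary with scalar entries.
Extend it by an identity block to $\bfU'\in\bbC^{M\times M}$, and let $\Phi'$ be conjugation by $\bfU'$.
For $\varepsilon\in(0,1)$, the channel $(1-\varepsilon)\Phi'+\varepsilon\Phi$ is $\bfT$-bordered and lies in the closure of $\calF_\fin(M)$.
It has $\norm{U_{12}-U_{21}}_2^2=\varepsilon\sin^2\varphi>0$,
so by Theorem~\ref{thm.elliptic}(c) it does not lie in $\calF_\fin(M)$.
Composing it with the inverse of $\Phi'$ does not change its ancillas,
and the result tends to the identity as $\varepsilon\rightarrow0$.
\end{proof}

The finite orbits give a complete comparison of environments of different sizes:

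\begin{corollary}
\label{cor.divisibility}
For any $M\geq3$ and positive integers $K$ and $L$,
we have $\calF_K(M)\subseteq\calF_L(M)$ if and only if $K$ divides $L$.
\end{corollary}

\begin{proof}
If $K$ divides $L$ then $\bbC^{K\times K}$ embeds unitally in $\bbC^{L\times L}$, which gives the inclusion.
For the converse we may assume $K\geq2$.
Let $N=2+2\cos\frac\pi K$, so that $\bfT_N$ has period $K$.
Apply our second construction to a single orbit in $\bbP_\bbR$, and extend the result by an identity block.
This gives a $\bfT_N$-bordered member of $\calF_K(M)$ with real support.
By Theorem~\ref{thm.elliptic}(a), it lies in $\calF_L(M)$ only if $K$ divides $L$.
\end{proof}

\section{The shape of the set of factorizable channels}

So far we have used orbits to separate $\calF_\fin(M)$ from its closure.
In this section we show that they also leave a mark on the closed set $\calF(M)$ itself.
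We then show that hyperfinite ancillas do not suffice to fill out the closure of $\calF_\fin(M)$ once $M\geq5$.

\subsection{The nonexistence of a semialgebraic description}

A subset of a finite-dimensional real vector space is \textit{semialgebraic} if it is a finite Boolean combination of solution sets of polynomial inequalities.
By the Tarski--Seidenberg theorem, linear images of semialgebraic sets are semialgebraic~\cite{BochnakCR98}.
In particular, any set that is described by a semidefinite program is semialgebraic.
Gao, Ji and Liu~\cite{GaoJL26} recently used four projections with a scalar sum to show that sets of quantum Bell correlations are not.
We follow the same general strategy of cutting out a countably infinite set of parameters.
Our set consists of those $N$ for which the Naimark-spatial orbits are finite.
Here it matters that the level curves of $f_N$ are not circles.

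\begin{theorem}
\label{thm.semialgebraic}
Let $M\geq3$.
No set $\calG$ with $\bigcup_K\calF_K(M)\subseteq\calG\subseteq\calF(M)$ is semialgebraic.
In particular, none of $\calF_\fin(M)$, its closure, and $\calF(M)$ is a linear image of the feasible set of a semidefinite program.
\end{theorem}

\begin{proof}
With $\bfrho$ as in~\eqref{eq.rho}, let $\calN$ be the set of all $N\in(0,4)$ for which some $\bfT_N$-bordered $\Phi\in\calG$ satisfies
\begin{equation}
\label{eq.witness}
\real\Tr\bigl[(\bfT_N-\tfrac{N-2}2\bfI)\bfrho(\Phi)\bigr]\neq0.
\end{equation}
By~\eqref{eq.Gram} and Theorem~\ref{thm.structure},
both~\eqref{eq.witness} and the property of being $\bfT_N$-bordered are polynomial conditions on $(N,\Phi)$.
If $\calG$ is semialgebraic then so is $\calN$, which is thus a finite union of points and intervals.
It therefore suffices to show that $\calN$ is the countably infinite set
$\set{2+2\cos\varphi:\varphi\in(0,\pi)\cap\pi\bbQ}$.

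Write $N=2+2\cos\varphi$, and let $\bfJ$ be as in~\eqref{eq.flow} for $\bfT=\bfT_N$.
The left-hand side of~\eqref{eq.witness} is $\sin\varphi\int h\,d\mu$, where
\begin{equation}
\label{eq.derivative}
h([\bfz]):=\frac{\real(\bfz^*\bfJ\bfz)}{\norm{\bfz}^2},
\quad\text{and so}\quad
h([e^{t\bfJ}\bfz])=\frac{d}{dt}\log\norm{e^{t\bfJ}\bfz}.
\end{equation}
Since $e^{\pi\bfJ}=-\bfI$, the latter is a continuous $\pi$-periodic function of $t$ with mean zero.

If $\varphi\notin\pi\bbQ$ then the multiples of $\varphi$ equidistribute in $\bbR/\pi\bbZ$,
and so $\frac1L\sum_{k=0}^{L-1}h(\bfT_N^kp)\rightarrow0$ for every $p\in\bbP$.
By bounded convergence, $\int h\,d\mu=0$ for every invariant $\mu$.
Thus $N\notin\calN$.

If $\varphi\in\pi\bbQ$, let $K$ be the period of $\bfT_N$ and fix a nonzero $\bfz\in\bbR^2$.
By Section~4, the uniform measure $\mu_t$ on the orbit of $[e^{t\bfJ}\bfz]$ is the distribution of some $\bfT_N$-bordered member of $\calF_K(M)\subseteq\calG$.
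By~\eqref{eq.derivative},
\begin{equation*}
\int h\,d\mu_t=\frac1{2K}\frac{d}{dt}\log G(t),
\qquad
G(t):=\prod_{k=0}^{K-1}\norm{e^{(t+k\varphi)\bfJ}\bfz}^2.
\end{equation*}
The matrix $e^{t\bfJ}$ has determinant $1$ and commutes with $\bfT_N$, so by~\eqref{eq.TN} it preserves $f_N$.
The ellipse $t\mapsto e^{t\bfJ}\bfz$ thus lies in a level set of $f_N$.
Since the coefficient of $DR$ in~\eqref{eq.involutions} is nonzero, $f_N$ is not constant on any circle centered at the origin.
Each factor of $G$ is therefore a nonconstant real trigonometric polynomial.
The degrees of such polynomials add under multiplication, so $G$ is nonconstant.
Thus $\int h\,d\mu_t\neq0$ for some $t$, and $N\in\calN$.
\end{proof}

\subsection{Channels with no hyperfinite ancilla}

The ancillas constructed in Section~4 are hyperfinite.
For large $M$, some factorizable channels have no such ancilla,
as follows from~\cite{HaagerupM15} and the negative solution of Connes' embedding problem~\cite{JiNVWY20}.
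Explicitly, the recent separation of synchronous correlations with eight binary questions~\cite{Separating26},
combined with the encoding of $K$ projections by $2K+1$ unitaries in~\cite{MusatR20},
gives such channels for $M\geq17$.
Those channels lie outside the closure of $\calF_\fin(M)$.
We now give one inside this closure with $M=5$.
To do so, we take the complements of our complements, which makes room for a second unitary $V$.

\begin{theorem}
\label{thm.free}
For any $M\geq5$, there is a channel in the closure of $\calF_\fin(M)$ every ancilla of which contains the von Neumann algebra of the free group on two generators.
In particular, it has no hyperfinite ancilla.
\end{theorem}

\begin{proof}
Any factorization of a padded channel is block diagonal, and its first block factorizes the original channel.
It thus suffices to let $M=5$.
The group $\mathrm{SU}(2)$ acts on the sphere $\bbP$ by rotations.
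By a theorem of Hausdorff~\cite{Wagon85},
there exist $\bfT^{(1)},\bfT^{(2)}\in\mathrm{SU}(2)$ whose rotations freely generate a free group $\Gamma$.
Consider the unitaries that have the following form with respect to blocks of sizes $2$, $2$ and $1$:
\begin{equation}
\label{eq.five}
\bfU=\begin{bmatrix}\bfzero&\bfB&\bfy\\\bfB&\bfC&\bfzero\\\bfy^\rmT&\bfzero&0\end{bmatrix},
\qquad
\ell_{\bfT^{(1)}}(\bfB)=\ell_{\bfT^{(2)}}(\bfC)=0.
\end{equation}
These are linear relations among the entries of $\bfU$,
so they hold for every factorization of a channel once they hold for one.

We first solve them.
As before, $\bfy$ is a tight pair, and up to equivalence $\bfy=\bfx^\perp$ for some normal tight pair $\bfx$.
The last column and row give $\bfy^*\bfB=\bfzero$ and $\bfB\overline{\bfy}=\bfzero$,
while the first block row gives $\bfB\bfB^*=\bfx\bfx^*$.
By~\eqref{eq.sandwich}, $\bfB=\bfx V_1\bfx^\rmT$ for some unitary $V_1$.
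The orthogonality of the first two block columns, and that of the first two block rows, give $\bfB^*\bfC=\bfzero$ and $\bfC\bfB^*=\bfzero$.
That is, $\bfx^*\bfC=\bfzero$ and $\bfC\overline{\bfx}=\bfzero$.
Since $\bfC\bfC^*=\bfI-\bfB\bfB^*=\bfy\bfy^*$, we likewise have $\bfC=\bfy V_2\bfy^\rmT$ for some unitary $V_2$.
Conversely, by~\eqref{eq.complements}, these formulas make the matrix in~\eqref{eq.five} unitary for any normal tight pair $\bfx$ and any unitaries $V_1,V_2$.

Let $E$ be the spectral measure of $\bfx$.
That of $\bfy$ is the image of $E$ under the map that sends a line to its orthogonal complement,
and this map commutes with $\mathrm{SU}(2)$.
By Theorem~\ref{thm.covariance}, the last two relations of~\eqref{eq.five} thus equate to
\begin{equation}
\label{eq.two rotations}
V_i^{}E(\calS)V_i^*=E(\bfT^{(i)}\calS)\quad\text{for }i=1,2\text{ and every Borel set }\calS\subseteq\bbP.
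\end{equation}
These conditions are met in $L^\infty(\bbP)\rtimes\Gamma$, where $\bbP$ carries its normalized area measure.
Let $\Phi$ be the resulting channel.

Now take any factorization of $\Phi$.
By~\eqref{eq.two rotations}, its distribution $\mu$ is $\Gamma$-invariant.
An atom of $\mu$ would have a finite orbit, and so a stabilizer of finite index.
This is impossible, since rotations about a common axis commute, while $\Gamma$ has no abelian subgroup of finite index.
Let $W$ be a nontrivial reduced word in $V_1$ and $V_2$, and let $\gamma\neq1$ be the corresponding member of $\Gamma$.
The two fixed points of $\gamma$ have measure zero,
and the rest of $\bbP$ is a countable disjoint union of Borel sets $\calS$ with $\calS\cap\gamma\calS=\emptyset$.
For each of these,
\begin{equation*}
\tau(WE(\calS))=\tau(E(\calS)WE(\calS))=\tau(E(\calS)E(\gamma\calS)W)=0.
\end{equation*}
Summing gives $\tau(W)=0$.
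Thus $V_1$ and $V_2$ generate a copy of the von Neumann algebra of $\Gamma$.
That algebra is not injective,
whereas every von Neumann subalgebra of a finite hyperfinite algebra is~\cite{Connes76}.

It remains to approximate $\Phi$.
For arbitrarily small $\delta>0$, partition $\bbP$ into Borel sets $\set{\calS_l}_{l=1}^L$ of equal area and diameter at most $\delta$,
and choose $p_l\in\calS_l$.
For $i=1,2$, the areas of the sets $\calS_k\cap\bfT^{(i)}\calS_l$ form a multiple of a doubly stochastic matrix.
By Birkhoff's theorem, there is a permutation $\kappa_i$ such that $\calS_{\kappa_i(l)}$ meets $\bfT^{(i)}\calS_l$ for all $l$.
In particular, $p_{\kappa_i(l)}$ lies within $2\delta$ of $\bfT^{(i)}p_l$.
Over $\bbC^{L\times L}\otimes\bbC^{2\times2}$,
let $\bfx$ be the diagonal tight pair given by unit vectors in the lines $p_l$,
and let $V_i$ be the permutation matrix of $\kappa_i$ tensored with the $i$th Pauli matrix.
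Form the matrix in~\eqref{eq.five} with $\bfB=\bfx V_1\bfx^\rmT$ and $\bfC=\bfy V_2\bfy^\rmT$, which is unitary as noted above.
Both here and in the crossed product, the entries of $\bfy$, of $\bfB$ and of $\bfC$ span three mutually orthogonal subspaces of $L^2(\calA)$.
Within each of these three groups, any inner product here is the average over $l$ of a fixed continuous function on $\bbP\times\bbP$ evaluated at $(p_{\kappa_i(l)},p_l)$.
In the crossed product, it is the integral over $p$ of that same function at $(\bfT^{(i)}p,p)$.
By uniform continuity and~\eqref{eq.Gram}, these members of $\calF_{2L}(5)$ converge to $\Phi$ as $\delta\rightarrow0$.
\end{proof}

By~\cite{MullerHermesP19}, $\calF_4(2)=\calF(2)$ is the set of all unital qubit channels, which is closed and semialgebraic.
Together with Corollaries~\ref{cor.nonclosure} and~\ref{cor.divisibility} and Theorem~\ref{thm.semialgebraic},
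this gives the following summary:

\begin{theorem}
\label{thm.summary}
For any integer $M\geq2$, the following are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item every member of $\calF(M)$ has a finite-dimensional ancilla;
\item $\calF_\fin(M)$ is closed;
\item some single set $\calF_L(M)$ contains every $\calF_K(M)$;
\item $\calF(M)$ is semialgebraic;
\item $M=2$.
\end{enumerate}
\end{theorem}

We remark that three neighboring thresholds are not determined here.
We do not know whether Theorem~\ref{thm.free} holds when $M\in\set{3,4}$,
nor the least dimension in which a Schur multiplier can require an infinite-dimensional ancilla.
We also do not know the least $M$ for which $\calF_\fin(M)$ fails to be dense in $\calF(M)$.

\end{document}
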